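\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Linked partition ideals and multisums]
{Linked partition ideals and multisums of Andrews-Gordon type:
a conjecture of Andrews}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove Andrews' conjecture that the generating function of every
linked partition ideal is a multisum of Andrews-Gordon type.  The
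conjecture fails, even for linear combinations of much more general
multisums, whenever two densest cycles of the linking graph meet.  We
determine exactly when it holds for gap conditions of Schur type and
for ideals without linking.  One weight estimate resembles an argument of
Calinescu, Lepowsky and Milas for principal subspaces.
\end{abstract}

\maketitle

\section{Introduction}

The Rogers-Ramanujan identities and their extensions concern
partitions defined by local restrictions on the parts.  For the
partitions in which any two consecutive integers together occur at
most $k$ times, Andrews \cite{A1} expressed the generating function as
a $k$-fold sum with a quadratic form in the exponent.  Such sums are
the graded dimensions of the principal subspaces of the standard
$A_1^{(1)}$-modules \cite{FS}.  In that setting they arise from exact
sequences that describe each of the $k+1$ principal subspaces of level
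$k$ in terms of translates of the others (\cite{CLM}, \cite{CalLM}).
Sums of the same shape occur for the principal subspaces of lattice
vertex algebras and for the quadratic algebras of symmetric quivers
(\cite{MP}, \cite{DFR}).

On the combinatorial side, recursions of this kind are the subject of
Andrews' theory of \emph{linked partition ideals} (\cite{A2};
\cite{A3}, Chapter 8).  Such an ideal belongs to a finite family of
sets of partitions, which differ in their initial conditions and are
tied together by a translation of the parts.  Andrews conjectured (see
\cite{Ch}, where the conjecture is recorded) that the generating
function of every linked partition ideal, with $x$ counting the parts
and $q$ the weight, has the form
\begin{equation} \label{AG}
\sum_{n_1,\dots,n_r \geq 0}
\frac{(-1)^{L_1(\bn)}\, q^{Q(\bn)+L_2(\bn)}\, x^{L_3(\bn)}}
{(q^{B_1};q^{A_1})_{n_1} \cdots (q^{B_r};q^{A_r})_{n_r}}.
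\end{equation}
Here $Q$ is a quadratic form, $L_1,L_2,L_3$ are linear forms and the
$A_i$, $B_i$ are positive integers.

Formulas of this kind have been found for the ideals in the
Kanade-Russell conjectures (\cite{Ku}, \cite{CL}), and they continue to
be found for related classes of partitions (see for instance
\cite{TT}, \cite{DS}).  As far as we know, the conjecture itself has
remained open.  No finite search can refute it, since $r$ is not
bounded.  Moreover, $Q$ may be indefinite and the terms may cancel, so
that the lowest terms of the sum need not resemble those of any
summand.

Here we show that the conjecture is false.  One counterexample is the
set of partitions into distinct parts in which $2j-1$ and $2j$ never
both occur (Theorem \ref{th1}).  The obstruction is a bound, uniform in
the number of parts, on the coefficients of a multisum near the lowest
weight that survives cancellation (Theorem \ref{th2}).  It gives a
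test for failure that can be read off the linking graph (Theorem
\ref{th3}).  We also find exactly when the conjecture holds in two
infinite classes: the gap conditions of Schur type (Theorem \ref{th4})
and the ideals without linking (Theorem \ref{th6}).  In the first
class it is almost always false.

One of the weight estimates resembles the method by which Calinescu, Lepowsky
and Milas \cite{CalLM} proved the presentations of the principal
subspaces of level $k$.  They treat the whole family together and take
a counterexample of least weight.  After separating the lowest mode,
they apply an inverse translation and obtain a lighter counterexample,
usually for another member of the family.  On both sides
of the conjecture, we bound from below the weights that occur with a
given number of parts.  For an ideal (Lemma \ref{family}) the estimate
is made for all the initial conditions at once, with a
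different correction term for each.  For a multisum (Lemma
\ref{descent}) it uses translations on the lattice of summation.

To control cancellation we need a second, analytic ingredient.  A multisum is small on average on
circles close to $|q|=1$, and subharmonicity carries this information
to its lowest coefficients.  This use of subharmonicity is modeled on
Herman's lower bound for Lyapunov exponents \cite{H}.  The closest
earlier negative result that we know is Garoufalidis' theorem
\cite{Ga} that a holonomic sequence need not be an ordinary balanced
hypergeometric multisum; the obstruction there is a different one.

Section 2 fixes the notation.  The main results are stated in Section
3 and proved in Section 4.  In Section 5 we show that the failure
persists in a strong form after $x$ is set equal to $1$, and we treat
the ideals without linking.

\section{The setting}

We write $\N=\{0,1,2,\dots\}$ and
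$$
(z;q)_\ell=\prod_{0 \leq j<\ell}(1-zq^j), \qquad
\ell \in \N\cup\{\infty\}.
$$
Euler's expansions are
\begin{equation} \label{euler}
(z;q)_\infty=\sum_{n \geq 0}\frac{(-1)^nq^{\binom n2}z^n}{(q;q)_n},
\qquad
\frac{1}{(z;q)_\infty}=\sum_{n \geq 0}\frac{z^n}{(q;q)_n}.
\end{equation}
A partition $\lambda$ has $\#\lambda$ parts, and their sum $|\lambda|$
is its \emph{weight}.  For a set $\cI$ of partitions, put
$$
F_{\cI}(x,q)=\sum_{\lambda \in \cI}x^{\#\lambda}q^{|\lambda|}.
$$

We need only linked partition ideals of span one (cf. \cite{Ch}).  Fix
an integer $S \geq 1$, and let $\tau$ be the translation that adds $S$
to every part of a partition.  Let $\cT \neq \{\emptyset\}$ be a finite
set of partitions with parts at most $S$, containing the empty
partition $\emptyset$.  Its elements are called \emph{tails}.  Let
$\Gamma$ be a directed graph on $\cT$, with loops allowed, which has
arrows $\emptyset \to \pi$ and $\pi \to \emptyset$ for every
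$\pi \in \cT$.

\begin{definition} \label{def-lpi}
Let $\cI$ be the set of partitions
$$
\pi_0 \cup \tau\pi_1 \cup \tau^2\pi_2 \cup \cdots,
$$
where $\pi_0 \to \pi_1 \to \cdots$ is a walk in $\Gamma$ that is
eventually constant at $\emptyset$.  If $\cI$ is closed under the
removal of parts, it is a \emph{linked partition ideal} with
\emph{modulus} $S$ and \emph{linking graph} $\Gamma$.
\end{definition}

For $\pi \in \cT$, let $\cI_\pi$ consist of the members of $\cI$ with
$\pi_0=\pi$.  Each $\lambda \in \cI_\pi$ has a unique decomposition
\begin{equation} \label{deco}
\lambda=\pi \cup \tau\lambda', \qquad
\lambda' \in \cI_{\pi'}, \qquad \pi \to \pi',
\end{equation}
and we have
\begin{equation} \label{wt}
\#\lambda=\#\pi+\#\lambda', \qquad
|\lambda|=|\pi|+|\lambda'|+S\,\#\lambda'.
\end{equation}
These are the combinatorial counterparts of the decomposition with
respect to the lowest mode, and of the translation automorphism, in
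\cite{CalLM}.

A \emph{cycle} in a directed graph is a closed walk without repeated
vertices, taken up to rotation; a loop is a cycle.  The \emph{density}
of a cycle in $\Gamma$ is the average of $\#\pi$ over its vertices.  We
write $\kappa$ for the largest density.  It is positive, because of
the cycles $\emptyset \to \pi \to \emptyset$.

Two families of examples will be used.  For $k,k' \geq 1$, let
$\cG(k,k')$ be the set of partitions in which the multiplicities $f_j$
of the parts $j$ satisfy
\begin{equation} \label{gordon}
f_1 \leq k', \qquad f_{2j-1}+f_{2j} \leq k, \qquad
f_{2j}+f_{2j+1} \leq k' \qquad (j \geq 1).
\end{equation}
This is a linked partition ideal with modulus $2$.  Its tails are the
pairs $(f_1,f_2)=(a,b)$ with $a+b \leq k$ and $a,b \leq k'$, and
$(a,b) \to (a',b')$ if and only if $b+a' \leq k'$.  The ideal
$\cG(k,k)$ is Gordon's.

Next, let $M,d \geq 1$, let $C$ be a nonempty subset of
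$\{1,\dots,M\}$ and let $E$ be a $C \times C$ matrix with entries in
$\{0,1\}$.  The ideal of \emph{Schur type} $\cS(M,C,d,E)$ consists of
the partitions $\lambda_1<\dots<\lambda_m$ such that
\begin{equation} \label{schur}
\lambda_i=Mj_i+c_i, \quad j_i \in \N, \quad c_i \in C, \qquad
j_{i+1}-j_i \geq d+E(c_i,c_{i+1}).
\end{equation}
Since $2d \geq d+1$, this set is closed under the removal of parts.
It is linked, with modulus $S=M(d+1)$: the tails are its members with
parts at most $S$, and $\pi \to \pi'$ when $\pi \cup \tau\pi'$ is a
member.  Take $d=1$ and $C=\{1,\dots,M\}$, and let $E(a,b)=1$ exactly
when $a>b$ or $a=b=M$.  For $M=1,2,3$ this gives the difference
conditions of Rogers-Ramanujan, G\"ollnitz-Gordon and Schur.

Our negative results hold for a class of series much larger than
(\ref{AG}).

\begin{definition} \label{def-ms}
A \emph{multisum} is a formal series
\begin{equation} \label{ms}
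\sum_{\bn \in \N^r}\chi(\bn)\,\Theta_{\bn}(q)\,q^{f(\bn)}x^{L(\bn)}
\end{equation}
with the following properties.
\begin{enumerate}
\item[(i)] The polynomials $f$ and $L$ have degree at most $2$ and at
most $1$, respectively, and take integer values on $\N^r$.
\item[(ii)] The $\chi(\bn)$ are complex numbers with
$|\chi(\bn)| \leq 1$.
\item[(iii)] For some integer $s$, each $\Theta_{\bn}$ is a product of
at most $s$ factors $(\pm q^B;q^A)_\ell^{\pm 1}$, with integers
$1 \leq A \leq s$ and $B \geq 1$ and with
$\ell \in \N \cup \{\infty\}$.  The signs and $A$, $B$, $\ell$ may
depend on $\bn$ in any way.
\item[(iv)] For all integers $m$ and $n$, only finitely many
$\bn \in \N^r$ satisfy $L(\bn)=m$ and $f(\bn) \leq n$.
\end{enumerate}
We denote by $\cM$ the complex linear span of all multisums.
\end{definition}

\begin{remark}
Condition (iv) is what makes each coefficient of (\ref{ms}) a finite
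sum.  Thus every series (\ref{AG}) that is defined as a formal series
is a multisum.  No positivity is assumed for $Q$ or $L_3$, and
Gaussian binomial coefficients and infinite products are allowed in
$\Theta_{\bn}$.  Fractional powers of $q$ can be removed by replacing
$q$ with a power of $q$, which changes only the constants in the
estimates below.
\end{remark}

\section{Formulations of the main result}

The ideal $\cG(1,2)$ consists of the partitions into distinct parts in
which $2j-1$ and $2j$ never both occur.

\begin{theorem} \label{th1}
The generating function of the linked partition ideal $\cG(1,2)$ does
not lie in $\cM$.  In particular, Andrews' conjecture is false.
\end{theorem}

This will follow from a general property of multisums.

\begin{theorem} \label{th2}
Let $F=\sum_{m,n}c(m,n)x^mq^n \in \cM$, and let $\mu(m)$ be the least
$n$ for which $c(m,n) \neq 0$, when there is one.  There is a constant
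$K$ such that
\begin{equation} \label{growth}
\log|c(m,n)| \leq K\sqrt{1+n-\mu(m)}\;\log^2(2+|m|+|n|)
\end{equation}
whenever $c(m,n) \neq 0$.
\end{theorem}

The point of (\ref{growth}) is that the weight is measured from
$\mu(m)$, which may be far above the lowest exponent in the summands.
For a general ideal it has the following consequence.

\begin{theorem} \label{th3}
Let $\cI$ be a linked partition ideal as in Definition \ref{def-lpi}.
If two distinct cycles of density $\kappa$ in its linking graph have a
common vertex, then $F_{\cI} \notin \cM$.
\end{theorem}

\begin{corollary} \label{cor}
Andrews' conjecture holds for $\cG(k,k')$ if and only if $k=k'$.
\end{corollary}

For the ideals of Schur type the answer is as follows.

\begin{theorem} \label{th4}
For $\cS=\cS(M,C,d,E)$ the following are equivalent.
\begin{enumerate}
\item[(a)] $F_{\cS}$ has the form (\ref{AG}).
\item[(b)] $F_{\cS} \in \cM$.
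\item[(c)] $C$ is a disjoint union of blocks $C_1,\dots,C_h$ such
that, for $a \in C_i$ and $b \in C_j$, we have $E(a,b)=0$ if $i<j$ and
$E(a,b)=1$ if $i>j$, and such that the restriction of $E$ to each
block is one of
\begin{equation} \label{blocks}
(0), \qquad (1), \qquad
\begin{pmatrix}0&1\\1&0\end{pmatrix}, \qquad
\begin{pmatrix}1&0\\0&1\end{pmatrix}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose that $C$ has $c$ elements.  A matrix as in (c) is determined by
an ordering of $C$, its diagonal, and a choice of neighbors to be
paired.  Hence the conjecture holds for at most $4^c\,c!$ of the
$2^{c^2}$ matrices $E$.  Condition (c) resembles the condition in Foata
and Zeilberger's classification of the Mahonian graphical major
indices \cite{FZ}, but it is not the same.  When all the blocks have
one element, the resulting sums are of the familiar kind known for the
partitions of Schur and G\"ollnitz-Gordon.
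\end{remark}

\section{Proof of the main result}

Throughout, $K$ denotes a positive constant that depends only on the
series or ideal under discussion and may change from line to line.
For $\bn \in \N^r$ put $|\bn|=n_1+\dots+n_r$.  We begin with the weight
estimate for a multisum.

\begin{lemma} \label{descent}
Let $f$ and $L$ satisfy (i) and (iv) of Definition \ref{def-ms}.  There
is a positive integer $K_0$ such that
\begin{equation} \label{coercive}
f(\bn) \geq \frac{|\bn|}{K_0}-K_0\bigl(1+L(\bn)^2\bigr)
\qquad \mbox{for all } \bn \in \N^r.
\end{equation}
\end{lemma}

\noindent {\it Proof:}
The coefficients of $f$ and $L$ are rational.  Write the quadratic part
of $f$ as $\langle \bn,\bn \rangle$, with $\langle \cdot,\cdot \rangle$
symmetric and bilinear, and let $L_0$ be the linear part of $L$.  Call
a nonzero $\bv \in \N^r$ with $L_0(\bv)=0$ a \emph{translation}.  For a
translation $\bv$ and any $\bn \in \N^r$, condition (iv) shows that
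$f(\bn+t\bv) \to +\infty$ as $t \to \infty$.  Hence
$\langle \bv,\bv \rangle \geq 0$.  If $\langle \bv,\bv \rangle=0$, then
$f(\bn+t\bv)$ is an affine function of $t$ with positive integer slope,
so that
\begin{equation} \label{null}
f(\bn+\bv) \geq f(\bn)+1 \qquad \mbox{for all } \bn \in \N^r.
\end{equation}

Let $\Sigma$ be the simplex of nonnegative real vectors with coordinate
sum $1$, and let $w \in \Sigma$ satisfy $L_0(w)=0$.  Let $V$ be the
space of real vectors in $\ker L_0$ whose coordinates vanish wherever
those of $w$ do.  This space is defined over $\mathbb{Q}$, and each
rational vector of $V$ close enough to $w$ is a positive multiple of a
translation.  So the quadratic form is nonnegative on a neighborhood of
$w$ in $V$.  We choose a translation $\bv \in V$ as follows.
\begin{itemize}
\item If $\langle w,w \rangle>0$, take $\bv$ with
$\langle w,\bv \rangle>0$.
\item If $\langle w,w \rangle=0$, then $w$ is a local minimum and hence
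lies in the radical of the form on $V$.  The radical is defined over
$\mathbb{Q}$, and we take $\bv$ in it.
\end{itemize}
If $|\bn|$ is large and $\bn/|\bn|$ is close to $w$, then
\begin{equation} \label{lower}
\bn-\bv \in \N^r \qquad \mbox{and} \qquad f(\bn-\bv) \leq f(\bn)-1.
\end{equation}
The first assertion holds because $\bv \in V$.  In the first case the
second assertion holds because
$f(\bn)-f(\bn-\bv)-2\langle \bn,\bv \rangle$ is independent of $\bn$.
In the second case it follows from (\ref{null}).

Finitely many of these open neighborhoods cover the compact set
$\Sigma \cap \ker L_0$, and $|L_0|$ is bounded away from zero on the
rest of $\Sigma$.  So there is an $R$ such that every $\bn$ with
$|\bn|>R(1+|L(\bn)|)$ satisfies (\ref{lower}) for some translation
$\bv$ with $|\bv| \leq R$.

Since $f$ has degree at most $2$, we can choose $K_0 \geq R$ so that
(\ref{coercive}) holds whenever $|\bn| \leq R(1+|L(\bn)|)$.  Suppose
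that (\ref{coercive}) fails for some $\bn$, and take $|\bn|$ minimal.
Then (\ref{lower}) applies.  The vector $\bn-\bv$ satisfies
(\ref{coercive}) and has the same value of $L$.  Thus
$$
f(\bn) \geq 1+\frac{|\bn|-R}{K_0}-K_0\bigl(1+L(\bn)^2\bigr),
$$
which is a contradiction because $R \leq K_0$.  $\;\;\Box$
\vspace{1em}

For a function $g$ on the circle $|q|=\rho$, set
$$
N_\rho(g)=\frac{1}{2\pi}\int_{-\pi}^{\pi}
\log^+|g(\rho e^{i\theta})|\,d\theta,
\qquad \log^+=\max(\log,0).
$$
For $|q|<1$ and an integer $s \geq 1$, set
$$
\Lambda_s(q)=2s\sum_{A=1}^{s}\sum_{k \geq 1}
\frac{|q|^k}{k\,|1-q^{Ak}|}.
$$
This function is bounded on compact subsets of the unit disc.

\begin{lemma} \label{poch}
Every product $\Theta$ as in Definition \ref{def-ms}(iii) satisfies
$\log|\Theta(q)| \leq \Lambda_s(q)$.  For $T \geq 2$, the mean of
$\Lambda_s$ on the circle $|q|=e^{-1/T}$ is at most $16s^2\log^2T$.
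\end{lemma}

\noindent {\it Proof:}
The first assertion follows from
$$
\log\,(\pm q^B;q^A)_\ell=-\sum_{k \geq 1}
\frac{(\pm 1)^kq^{Bk}(1-q^{A\ell k})}{k\,(1-q^{Ak})},
$$
where $q^\infty=0$.  For $0 \leq \sigma<1$ and $|\theta| \leq \pi$ we
have $|1-\sigma e^{i\theta}| \geq \max(1-\sigma,|\theta|/\pi)$.  So the
mean of $|1-\sigma e^{i\theta}|^{-1}$ is at most $1-\log(1-\sigma)$.

Let $\rho=e^{-1/T}$ and $b=-\log(1-\rho)$.  On $|q|=\rho$ the mean of
each $|1-q^{Ak}|^{-1}$ is then at most $1+b$, and
$\sum_k\rho^k/k=b$.  Hence the mean of $\Lambda_s$ is at most
$2s^2b(1+b)$.  Finally, $b \leq \log 2T \leq 2\log T$ and
$1 \leq 2\log T$.  $\;\;\Box$

\begin{lemma} \label{mean}
Let $F=\sum_ma_m(q)x^m \in \cM$.  There are integers $K$ and $s$ such
that, for every $m$, the series $q^{K(1+m^2)}a_m(q)$ is holomorphic in
the unit disc, and for $T \geq 2+m^2$ and $\rho=e^{-1/T}$ we have
\begin{equation} \label{pointwise}
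|a_m(q)| \leq T^Ke^{\Lambda_s(q)} \qquad (|q|=\rho)
\end{equation}
and
\begin{equation} \label{Nbound}
N_\rho(a_m) \leq K\log^2T.
\end{equation}
\end{lemma}

\noindent {\it Proof:}
It is enough to prove the holomorphy and (\ref{pointwise}) for a single
multisum, since they pass to linear combinations, and (\ref{Nbound})
then follows from Lemma \ref{poch}.  By Lemmas \ref{descent} and
\ref{poch}, the term indexed by $\bn$ in $q^{K_0(1+m^2)}a_m(q)$ is
holomorphic in the disc and is bounded by
$e^{\Lambda_s(q)}|q|^{|\bn|/K_0}$.  So the sum converges locally
uniformly, and its Taylor series is the formal sum.  For $|q|=\rho$ we
obtain
$$
|a_m(q)| \leq e^{\Lambda_s(q)}\rho^{-K_0(1+m^2)}
(1-\rho^{1/K_0})^{-r} \leq e^{\Lambda_s(q)}e^{K_0}(2K_0T)^r.
$$
This gives (\ref{pointwise}).  $\;\;\Box$
\vspace{1em}

The next lemma is a standard estimate of Nevanlinna type.

\begin{lemma} \label{coeff}
If $g=\sum_{j \geq 0}g_jq^j$ is holomorphic on a neighborhood of the
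disc $|q| \leq \rho$, then
$$
\log\bigl(|g_j|\rho^j\bigr) \leq \bigl(4N_\rho(g)+1\bigr)\sqrt{1+j}.
$$
\end{lemma}

\noindent {\it Proof:}
Put $\eta=(1+j)^{-1/2}$.  For points with $|q|=\rho e^{-\eta}$, the
Poisson kernel of the disc is at most
$(1+e^{-\eta})/(1-e^{-\eta}) \leq 4/\eta$.  Since $\log^+|g|$ is
subharmonic, it is at most $4N_\rho(g)/\eta$ at these points.  Cauchy's
inequality now gives
$\log(|g_j|\rho^j) \leq 4N_\rho(g)/\eta+j\eta$.  $\;\;\Box$
\vspace{1em}

{\it Proof of Theorem \ref{th2}:}
Let $c(m,n) \neq 0$, and put
$$
T=2+m^2+|n|, \qquad \rho=e^{-1/T}, \qquad j=n-\mu(m).
$$
By Lemma \ref{mean}, $-K(1+m^2) \leq \mu(m) \leq n$.  Hence
$\rho^{-\mu(m)}$ and $\rho^{-j}$ are bounded independently of $m$ and
$n$.  The function $g=q^{-\mu(m)}a_m(q)$ is holomorphic in the unit
disc, and $N_\rho(g) \leq K\log^2T$ by (\ref{Nbound}).  Since
$g_j=c(m,n)$, Lemma \ref{coeff} gives (\ref{growth}).  $\;\;\Box$
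\vspace{1em}

We treat $\cG(1,2)$ separately before the general ideal, because here
the lowest weights are explicit.
\vspace{.5em}

{\it Proof of Theorem \ref{th1}:}
By (\ref{euler}),
\begin{equation} \label{example}
F_{\cG(1,2)}=\prod_{j \geq 1}\bigl(1+xq^{2j-1}+xq^{2j}\bigr)
=\sum_{m \geq 0}\frac{q^{m^2}(1+q)^m}{(q^2;q^2)_m}\,x^m.
\end{equation}
Thus $\mu(m)=m^2$ and
$$
c(2t,4t^2+t) \geq \binom{2t}{t} \geq 2^t.
$$
If this series were in $\cM$, then (\ref{growth}) would give
$t\log 2 \leq K\sqrt{t}\,\log^2t$ for all large $t$, which is false.
$\;\;\Box$
\vspace{1em}

For a general ideal we need a lower bound for the weight that is
correct up to a term linear in the number of parts.  A bound of the
form $am^2-bm$, with the same $b$ for all tails, need not reproduce
itself under (\ref{deco}).  So, as in \cite{CalLM}, we prove a separate
statement for each $\cI_\pi$, and we prove them together.  The
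correction terms are the usual potentials for a problem of maximal
cycle means.  Put
$$
H(\pi)=\max\,\bigl(\#\pi_0+\dots+\#\pi_l-\kappa l\bigr),
$$
where the maximum is over all walks
$\pi=\pi_0 \to \dots \to \pi_l$ with $l \geq 0$.  Deleting a cycle from
a walk does not decrease the quantity in parentheses, so the maximum
exists.  We have
\begin{equation} \label{potential}
H(\pi) \geq \#\pi, \qquad \mbox{and} \qquad
H(\pi) \geq \#\pi-\kappa+H(\pi') \quad \mbox{if } \pi \to \pi'.
\end{equation}

\begin{lemma} \label{family}
For every $\pi \in \cT$ and every $\lambda \in \cI_\pi$ with $m$ parts,
\begin{equation} \label{ground}
\frac{2\kappa}{S}\,|\lambda| \geq m^2-2H(\pi)\,m.
\end{equation}
\end{lemma}

\noindent {\it Proof:}
Suppose not, and choose a counterexample $\lambda$ of least weight among
all the sets $\cI_\pi$.  It is not empty.  Decompose it as in
(\ref{deco}), and put $p=\#\pi$ and $m'=m-p$.  By (\ref{wt}) we have
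$|\lambda'|<|\lambda|$, so that $\lambda'$ satisfies (\ref{ground}) for
the tail $\pi'$.  Using (\ref{wt}) and (\ref{potential}) we find
\begin{align*}
\frac{2\kappa}{S}\,|\lambda|
&\geq \frac{2\kappa}{S}\,|\lambda'|+2\kappa m'
\geq m'^2-2\bigl(H(\pi')-\kappa\bigr)m' \\
&\geq m'^2-2\bigl(H(\pi)-p\bigr)m'
= m^2-2H(\pi)m+p\,\bigl(2H(\pi)-p\bigr).
\end{align*}
The last term is nonnegative by (\ref{potential}).  So $\lambda$
satisfies (\ref{ground}), a contradiction.  $\;\;\Box$
\vspace{1em}

{\it Proof of Theorem \ref{th3}:}
Let the two cycles have lengths $\ell_1$ and $\ell_2$, and let $\pi$ be
a common vertex.  Starting at $\pi$, go $\ell_2$ times around the first
cycle, or $\ell_1$ times around the second.  This gives two different
closed walks of length $\ell=\ell_1\ell_2$ based at $\pi$.  The tails
along each of them contain $\kappa\ell$ parts in all.

Concatenate $t$ of these walks, in any of the $2^t$ possible ways, and
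follow the resulting $t\ell$ tails by $\emptyset,\emptyset,\dots$.  We
obtain $2^t$ different members of $\cI$ with $m=\kappa\ell t$ parts.
The parts coming from the $i$th walk are at most $S\ell i$.  So each of
these partitions has weight at most
$$
\sum_{i=1}^{t}\kappa\ell \cdot S\ell i
=\frac{S}{2\kappa}\,m^2+\frac{S\ell}{2}\,m.
$$
On the other hand, Lemma \ref{family} gives
$\mu(m) \geq \frac{S}{2\kappa}m^2-Km$.  Hence there is an $n$ with
$$
n-\mu(m) \leq Km, \qquad n \leq Km^2, \qquad
c(m,n) \geq \frac{2^t}{Km+1}.
$$
For large $t$ this violates (\ref{growth}), so $F_{\cI} \notin \cM$.
$\;\;\Box$
\vspace{1em}

{\it Proof of Corollary \ref{cor}:}
For $k=k'$ the generating function is the Andrews-Gordon sum
(\cite{A1}; \cite{A3}, Chapter 7)
$$
\sum_{n_1,\dots,n_k \geq 0}
\frac{q^{N_1^2+\dots+N_k^2}\,x^{N_1+\dots+N_k}}
{(q;q)_{n_1}\cdots(q;q)_{n_k}}, \qquad N_i=n_i+\dots+n_k.
$$
By (\ref{gordon}), every cycle has density at most $\min(k,k')$.  If
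$k<k'$, this density is attained by the loop at $(k,0)$ and by the
cycle
$$
(k,0) \to (k-1,1) \to (k,0).
$$
If $k>k'$, it is attained by the loop at $(k',0)$ and by the cycle
$$
(k',0) \to (k',1) \to (k'-1,0) \to (k',0).
$$
In both cases Theorem \ref{th3} applies.  $\;\;\Box$
\vspace{1em}

We turn to the ideals of Schur type.  For $e=0,1$, let $\Gamma_e$ be
the directed graph on $C$ that has an arrow $a \to b$ when $E(a,b)=e$.

\begin{lemma} \label{graphs}
Suppose that in each of $\Gamma_0$ and $\Gamma_1$ distinct cycles have
no common vertex.  Then $E$ satisfies condition (c) of Theorem
\ref{th4}.
\end{lemma}

\noindent {\it Proof:}
Call $\{a,a'\}$, with $a \neq a'$, a \emph{pair of type} $e$ if
$E(a,a')=E(a',a)=e$.  Such a pair is a cycle of $\Gamma_e$.  So
$\Gamma_e$ has no loop at $a$ or $a'$, that is,
$E(a,a)=E(a',a')=1-e$.  In particular $e$ is determined by $a$, and
hence $a$ lies in at most one pair.  Take as blocks the pairs and the
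remaining single elements.  Their matrices are as in (\ref{blocks}).

If $a$ and $b$ lie in different blocks, exactly one of $E(a,b)$ and
$E(b,a)$ is zero.  Write $a \prec b$ if $E(a,b)=0$.  Suppose that
$\{a,a'\}$ is a pair of type $e$ and that $a \prec b \prec a'$.  Then
$a \to b \to a'$ in $\Gamma_0$ and $a' \to b \to a$ in $\Gamma_1$.  So
$\Gamma_e$ has a cycle of length $3$ through $a$, as well as one of
length $2$, contrary to the hypothesis.  Therefore $\prec$ defines a
tournament on the blocks.

If this tournament were not transitive, there would be elements
$a \prec b \prec c \prec a$.  They form a cycle in $\Gamma_0$ and, in
the opposite direction, a cycle in $\Gamma_1$.  One of the two graphs
also has a loop at $a$, which is again impossible.  So the blocks are
totally ordered by $\prec$, and this is (c).  $\;\;\Box$
\vspace{1em}

{\it Proof of Theorem \ref{th4}:}
The implication (a) $\Rightarrow$ (b) is clear.  Write $u=q^M$ and
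$F_{\cS}=\sum_ma_m(q)x^m$.

We prove (b) $\Rightarrow$ (c).  For fixed $c_1,\dots,c_m$, the
solutions of (\ref{schur}) are
$$
j_i=\nu_i+\sum_{l<i}\bigl(d+E(c_l,c_{l+1})\bigr), \qquad
0 \leq \nu_1 \leq \dots \leq \nu_m.
$$
Therefore
\begin{equation} \label{Gm}
G_m(q):=(u;u)_m\,u^{-d\binom m2}a_m(q)
=\sum_{c_1,\dots,c_m \in C}q^{c_1+\dots+c_m}\,
u^{\sum_{i<m}(m-i)E(c_i,c_{i+1})}.
\end{equation}
This is a polynomial with nonnegative coefficients and of degree at
most $D_m=M\binom m2+Mm$.  Put $T=2+m^2$ and $\rho=e^{-1/T}$.  Then
$\rho^{-Md\binom m2}$ and $\rho^{-D_m}$ are bounded independently of
$m$.  By (b), (\ref{Nbound}) and Lemma \ref{poch},
$$
N_\rho(G_m) \leq K\log^2T.
$$
The reversed polynomial $G_m^*(q)=q^{D_m}G_m(1/q)$ therefore satisfies
$N_{1/\rho}(G_m^*) \leq K\log^2T$.  By Lemma \ref{coeff}, for large $m$
the coefficients of $1,q,\dots,q^{Mm}$ in both $G_m$ and $G_m^*$ are at
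most
\begin{equation} \label{ends}
\exp\bigl(K\sqrt{m}\,\log^2m\bigr).
\end{equation}

Suppose that (c) fails.  By Lemma \ref{graphs}, some $\Gamma_e$ has two
distinct cycles with a common vertex.  As in the proof of Theorem
\ref{th3}, there is then an $\ell$ such that, for every $t$, this graph
has at least $2^t$ walks $c_1 \to \dots \to c_m$ with $m=t\ell$.  By
(\ref{Gm}), each such walk contributes a monomial of degree at most
$Mm$ to $G_m$ if $e=0$, and to $G_m^*$ if $e=1$.  So one of the
coefficients in question is at least $2^t/(Mm+1)$.  For large $t$ this
contradicts (\ref{ends}).

It remains to prove (c) $\Rightarrow$ (a).  Replacing $j_i$ by
$j_i-(i-1)d$ lowers the weight by $Md\binom m2$.  It turns the members
of $\cS$ into the finite sequences of pairs $(j_i,c_i) \in \N \times C$
with $j_{i+1}-j_i \geq E(c_i,c_{i+1})$.  Let $\Phi(t)$ be the
generating function of these sequences, with $t$ counting the length
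and $q$ the weight $\sum(Mj_i+c_i)$.

The terms with $j_i=0$ form an initial segment, along which the $c_i$
form a walk in $\Gamma_0$, possibly empty.  If we remove this segment
and lower the remaining $j_i$ by $1$, we obtain an arbitrary sequence
of the same kind.  Hence
$$
\Phi(t)=W(t)\Phi(tu)=\prod_{j \geq 0}W(tu^j),
$$
where $W(t)$ is the sum of $t^lq^{c_1+\dots+c_l}$ over all walks
$c_1 \to \dots \to c_l$ in $\Gamma_0$, with $l \geq 0$.

By (c), a walk in $\Gamma_0$ is a concatenation of arbitrary, possibly
empty, walks in $C_1,\dots,C_h$, in this order.  So $W$ is a product
over the blocks.  For a block $\{a\}$ or $\{a,b\}$, put $y=tq^a$ and
$z=tq^b$.  The four matrices (\ref{blocks}) contribute, respectively,
$$
\frac{1}{1-y}, \qquad 1+y, \qquad
\frac{1-yz}{(1-y)(1-z)}, \qquad \frac{(1+y)(1+z)}{1-yz}.
$$
Thus $\Phi$ is a finite product of factors
$(\pm t^iq^{b};u^i)_\infty^{\pm 1}$ with $i \in \{1,2\}$.  By
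(\ref{euler}) it has the form (\ref{AG}), with $t$ in place of $x$.  We
recover $F_{\cS}$ by replacing $t^m$ with $x^mq^{Md\binom m2}$.  Since
$m=L_3(\bn)$ is a linear form, this preserves the form (\ref{AG}).
$\;\;\Box$

\section{A reformulation in one variable}

Identities of Rogers-Ramanujan type are usually stated with $x=1$, and
one might hope that the conjecture survives this specialization.  Let
$\cM_0 \subset \mathbb{C}((q))$ be the span of the multisums with
$L=0$.  A product of two such multisums is another one, so $\cM_0$ is a
ring.  It contains every series (\ref{AG}) with $L_3=0$ that is defined
as a formal series, and every product $(\pm q^B;q^A)_\infty^{\pm 1}$
with $A,B \geq 1$.

We use a theorem of Smyth \cite{S}.  If $p \in \mathbb{Z}[q]$ is monic,
$p(0) \neq 0$ and $q^{\deg p}p(1/q) \neq \pm p(q)$, then the product of
the absolute values of the roots of $p$ outside the unit circle is at
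least $1.3247\ldots$, the real root of $z^3=z+1$.

\begin{theorem} \label{th5}
The series
$$
\Psi(q)=F_{\cG(1,2)}(1,q)=\prod_{j \geq 1}\bigl(1+q^{2j-1}+q^{2j}\bigr)
$$
is transcendental over the field of fractions of $\cM_0$.
\end{theorem}

\noindent {\it Proof:}
Let $\rho=e^{-1/T}$ with $T \to \infty$.  By Lemma \ref{mean}, every
$g \in \cM_0$ satisfies $N_\rho(g)=O(\log^2T)$.  If $g \neq 0$,
Jensen's formula shows that the mean of $\log|g|$ on $|q|=\rho$ is
bounded below, so that $N_\rho(1/g)=O(\log^2T)$ as well.

Suppose that $\sum_{i=0}^kg_i\Psi^i=0$, with $g_i \in \cM_0$ and
$g_k \neq 0$.  Then $|\Psi| \leq \max(1,\sum_{i<k}|g_i/g_k|)$, and hence
\begin{equation} \label{small}
N_\rho(\Psi)=O(\log^2T).
\end{equation}

Now put $p_j=1+q^{2j-1}+q^{2j}$.  By Jensen's formula, the mean of
$\log|p_j|$ on $|q|=\rho$ is
$$
\sum_z\log^+\frac{\rho}{|z|} \geq
\max\Bigl(0,\;\sum_z\log^+\frac{1}{|z|}-\frac{2j}{T}\Bigr),
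$$
where $z$ runs through the roots of $p_j$.  The product of these roots
is $1$.  So for $j \geq 2$, Smyth's theorem gives
$$
\sum_z\log^+\frac{1}{|z|}=\sum_z\log^+|z|>\frac14.
$$
The mean is therefore nonnegative for all $j$, and at least $1/8$ for
$2 \leq j \leq T/16$.  Summing over $j$ we obtain
$N_\rho(\Psi) \geq (T/16-2)/8$, which contradicts (\ref{small}).
$\;\;\Box$
\vspace{1em}

The same comparison settles the case in which $\Gamma$ has all possible
arrows.  We call such an ideal \emph{unlinked}.  Its generating function
is
$$
F_{\cI}=\prod_{j \geq 0}P(xq^{Sj},q), \qquad
P(x,q)=\sum_{\pi \in \cT}x^{\#\pi}q^{|\pi|}.
$$
Let $J(\sigma,\rho)$ be the mean of $\log|P|$ on the torus
$|x|=\sigma$, $|q|=\rho$.  We use a theorem of Boyd \cite{B}, valid for
any nonzero polynomial $P$ with integer coefficients.  If $J(1,1)=0$,
then up to a sign and a monomial, $P$ is a product of cyclotomic
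polynomials evaluated at Laurent monomials.

\begin{theorem} \label{th6}
For an unlinked ideal $\cI$ the following are equivalent.
\begin{enumerate}
\item[(a)] $F_{\cI}$ has the form (\ref{AG}).
\item[(b)] $F_{\cI} \in \cM$.
\item[(c)] $P$ is a finite product of factors $(1-x^aq^b)^{\pm 1}$ with
$a \geq 1$.
\end{enumerate}
\end{theorem}

\noindent {\it Proof:}
If (c) holds, then $F_{\cI}$ is a finite product of factors
$(x^aq^b;q^{aS})_\infty^{\pm 1}$, and (a) follows from (\ref{euler}).
Clearly (a) implies (b).

Assume (b).  Let $T$ be large, let $\rho=e^{-1/T}$, and fix $x$ with
$|x|=1$.  Write $F_{\cI}=F_1+F_2$, where $F_1$ collects the terms
$a_m(q)x^m$ with $m \leq T^3$.  There are at most $e^{3\sqrt n}$
partitions of $n$, so on $|q|=\rho$ we have
$$
|F_2| \leq \sum_{n>T^3}e^{3\sqrt n-n/T} \leq K.
$$
Put $T'=2+T^6$ and $\rho'=e^{-1/T'}$.  On $|q|=\rho'$ the bound
(\ref{pointwise}), with $T'$ in place of $T$, holds for all the terms
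of $F_1$.  So $N_{\rho'}(F_1) \leq K\log^2T$ by Lemma \ref{poch}.
Circular means of a subharmonic function increase with the radius, and
hence $N_\rho(F_{\cI}) \leq K\log^2T$, uniformly in $x$.  Averaging
over $x$ gives
\begin{equation} \label{sumJ}
\sum_{j \geq 0}J(\rho^{Sj},\rho) \leq K\log^2T.
\end{equation}

Since $P(0,0)=1$, the function $J$ is nonnegative.  Jensen's formula,
applied in each variable, gives for $\sigma,\rho \leq 1$
$$
J(\sigma,\rho) \geq J(1,1)+(\deg_xP)\log\sigma+(\deg_qP)\log\rho.
$$
If $J(1,1)>0$, the left side of (\ref{sumJ}) is therefore at least a
positive multiple of $T$, which is impossible.  So $J(1,1)=0$.

By Boyd's theorem, $P$ is, up to a sign and a monomial, a product of
factors $(1-x^aq^b)^{\pm 1}$.  Using $1-z=-z(1-z^{-1})$ we may assume
that every $a$ is nonnegative.  Since $P(0,q)=1$, the product of the
sign, the monomial and the factors with $a=0$ is $1$.  This is (c).
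$\;\;\Box$

\begin{remark}
Theorem \ref{th3} does not detect every failure.  Consider the unlinked
ideal with $S=3$ whose nonempty tails have the parts $\{1\}$, $\{2\}$,
$\{3\}$ and $\{1,3\}$.  Its only densest cycle is the loop at
$\{1,3\}$.  But $P(x,1)=1+3x+x^2$ has roots off the unit circle, so
condition (c) of Theorem \ref{th6} fails.  We do not know a necessary
and sufficient condition that applies to all linked partition ideals.
\end{remark}

\begin{thebibliography}{CalLM}

\bibitem[A1]{A1} G. E. Andrews, An analytic generalization of the
Rogers-Ramanujan identities for odd moduli, {\em Proc. Nat. Acad. Sci.
USA} {\bf 71} (1974), 4082--4085.

\bibitem[A2]{A2} G. E. Andrews, A general theory of identities of the
Rogers-Ramanujan type, {\em Bull. Amer. Math. Soc.} {\bf 80} (1974),
1033--1052.

\bibitem[A3]{A3} G. E. Andrews, {\em The Theory of Partitions},
Addison-Wesley, 1976.

\bibitem[B]{B} D. W. Boyd, Kronecker's theorem and Lehmer's problem for
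polynomials in several variables, {\em J. Number Theory} {\bf 13}
(1981), 116--121.

\bibitem[CalLM]{CalLM} C. Calinescu, J. Lepowsky and A. Milas,
Vertex-algebraic structure of the principal subspaces of certain
$A_1^{(1)}$-modules, II: higher level case, {\em J. Pure Appl. Algebra}
{\bf 212} (2008), 1928--1950.

\bibitem[CLM]{CLM} S. Capparelli, J. Lepowsky and A. Milas, The
Rogers-Selberg recursions, the Gordon-Andrews identities and
intertwining operators, {\em Ramanujan J.} {\bf 12} (2006), 379--397.

\bibitem[Ch]{Ch} S. Chern, Linked partition ideals, directed graphs and
$q$-multi-summations, {\em Electron. J. Combin.} {\bf 27} (2020),
Paper 3.33.

\bibitem[CL]{CL} S. Chern and Z. Li, Linked partition ideals and
Kanade-Russell conjectures, {\em Discrete Math.} {\bf 343} (2020),
111876.

\bibitem[DS]{DS} X. Ding and L. H. Sun, A $B_2$ Bailey lemma and
expansions for $D_3^{(2)}$ CMPP partitions, arXiv:2612.12391.

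\bibitem[DFR]{DFR} V. Dotsenko, E. Feigin and M. Reineke, Koszul
algebras and Donaldson-Thomas invariants, arXiv:2111.07588.

\bibitem[FS]{FS} B. Feigin and A. Stoyanovsky, Functional models for
representations of current algebras and semi-infinite Schubert cells,
{\em Funct. Anal. Appl.} {\bf 28} (1994), 55--72.

\bibitem[FZ]{FZ} D. Foata and D. Zeilberger, Graphical major indices,
{\em J. Comput. Appl. Math.} {\bf 68} (1996), 79--101.

\bibitem[Ga]{Ga} S. Garoufalidis, $G$-functions and multisum versus
holonomic sequences, {\em Adv. Math.} {\bf 220} (2009), 1945--1955.

\bibitem[H]{H} M. R. Herman, Une m\'ethode pour minorer les exposants de
Lyapounov et quelques exemples montrant le caract\`ere local d'un
th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2,
{\em Comment. Math. Helv.} {\bf 58} (1983), 453--502.

\bibitem[Ku]{Ku} K. Kur\c{s}ung\"oz, Andrews-Gordon type series for
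Kanade-Russell conjectures, {\em Ann. Comb.} {\bf 23} (2019), 835--888.

\bibitem[MP]{MP} A. Milas and M. Penn, Lattice vertex algebras and
combinatorial bases: general case and $\mathcal{W}$-algebras,
{\em New York J. Math.} {\bf 18} (2012), 621--650.

\bibitem[S]{S} C. J. Smyth, On the product of the conjugates outside the
unit circle of an algebraic integer, {\em Bull. London Math. Soc.}
{\bf 3} (1971), 169--175.

\bibitem[TT]{TT} M. Takigiku and S. Tsuchioka, A proof of conjectured
partition identities of Nandi, {\em Amer. J. Math.} {\bf 146} (2024),
405--433.

\end{thebibliography}

\end{document}
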